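\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sing}{\mathrm{Sing}}

\title{A Gromov-type exponential bound for the number of\\ triangulated manifolds with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adiprasito and Benedetti proved that manifolds of constant curvature and bounded geometry have only exponentially many geometric triangulations with $N$ facets. We prove such a bound for variable curvature, in every dimension, assuming only that the curvature is bounded below and the diameter is bounded above. The spaces may be Riemannian or polyhedral, and they may collapse. The simplices must be embedded with bounded distortion and bending, but may be arbitrarily thin. This is a combinatorial counterpart of Gromov's Betti number theorem.

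\noindent We also obtain:

(1) Only exponentially many triangulated $d$-manifolds admit edge lengths with nonnegative deficit angles and convex simplices.

(2) For spaces covered by $m\le N$ unit balls, and simplices of diameter at most $1$, the logarithm of the number of triangulations has order exactly $N+m\log m$.
\end{abstract}

\section{Introduction}

Regge calculus describes a curved space by a simplicial complex with prescribed edge lengths. The curvature sits in the deficit angles around the faces of codimension two \cite{Regge}. Discrete models of quantum gravity sum over such complexes, with weights exponential in the number $N$ of facets, and so they call for classes with at most $C^N$ members of size $N$. For surfaces it suffices to fix the genus. Ambj{\o}rn, Durhuus and Jonsson \cite{ADJ} and Gromov \cite{GromovQ} asked whether it suffices to fix the topology in higher dimensions too, say to that of a sphere; see \cite{DP} for a recent account. The published bounds for all triangulated spheres have the form $N^{cN}$ \cite{Riv,CP}. Exponential bounds are known for classes that come with a combinatorial construction, notably the locally constructible manifolds \cite{DJ,BZ} and the $2$-LC manifolds \cite{BP}.

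Adiprasito and Benedetti \cite{AB} found a restriction of a geometric kind. Following Cheeger's finiteness theorem, they proved an exponential bound for triangulations by convex simplices of manifolds of \emph{constant} curvature, provided that curvature and volume are bounded below and the diameter is bounded above. In such a triangulation all deficit angles vanish. Their restriction thus discards the degrees of freedom that a theory of gravity is about. It also leaves out every manifold that has no metric of constant curvature.

We show that neither constant curvature nor a volume bound is needed. What remains are the hypotheses of Gromov's Betti number theorem \cite{GromovB}. A generic Riemannian manifold has no totally geodesic hypersurfaces, so we also let the simplices bend. We call a triangulation \emph{$\Lambda$-geometric} if its simplices are embedded with distortion and bending at most $\Lambda$; the precise definition is in the Preliminaries. The geometric triangulations of \cite{AB} are $1$-geometric.

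\begin{mainthm}[Corollary~\ref{cor:main}]\label{main1}
Fix $d\ge2$, $K\in\R$, $D>0$ and $\Lambda\ge1$. There are at most $C^N$ combinatorial types of $\Lambda$-geometric triangulations with $N$ facets of $d$-dimensional Riemannian or Regge spaces with curvature $\ge K$ and diameter $\le D$, where $C=C(d,K,D,\Lambda)$.

In particular, at most $C(d)^N$ triangulated closed $d$-manifolds with $N$ facets admit Euclidean edge lengths for which all deficit angles are nonnegative and all simplices are convex.
\end{mainthm}

Nothing is assumed about the shapes or the relative sizes of the simplices. For example, every linear subdivision of a product of boundaries of convex polytopes is $1$-geometric and has curvature $\ge0$. Any smooth triangulation of a closed Riemannian manifold is $\Lambda$-geometric, together with all its linear subdivisions, for a single $\Lambda$.

Our second result says exactly how far the diameter bound can be relaxed.

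\begin{mainthm}[Corollary~\ref{cor:sharp}]\label{main2}
Fix $d\ge2$ and $\Lambda\ge1$. Consider the $d$-dimensional $\Lambda$-geometric triangulations with curvature $\ge-1$ that have at most $N$ facets, all of diameter $\le1$, and can be covered by $m$ unit balls. Let $t(N,m)$ be the number of their combinatorial types. For $N$ large and $1\le m\le N$,
\[
c\,(N+m\log m)\ \le\ \log t(N,m)\ \le\ C\,(N+m\log m),
\]
where $c,C>0$ depend only on $d$ and $\Lambda$. So the count is exponential if and only if $m=O(N/\log N)$.
\end{mainthm}

The proof in \cite{AB} covers the manifold by boundedly many convex balls. Without a volume bound there is no such cover, as lens spaces show. We use a sweep instead. In Section~\ref{sec:sweep} we show that a triangulation has a short description if some function has few critical points on each of its faces. The description is a tree of stars, from which the triangulation is recovered by Stallings folding \cite{Stallings}. This develops the idea behind local constructibility \cite{DJ,BZ}.

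In Section~\ref{sec:curv} we construct one function that has boundedly many such points on \emph{all} $\Lambda$-convex subsets of the space at once. It is a sum of $2d+1$ layers of bumps. Each bump is strongly concave along every curve, unless the space has larger dimension at the scale of that curve, and in that case the next layer takes over. The bumps are modelled on Perelman's concave functions \cite{Perelman,Kapovitch}. The gain in dimension is a quantitative relative of Yamaguchi's rescaling theorem \cite{Yamaguchi}. From Alexandrov geometry we need only the basic comparison inequalities.

We do not settle the question of \cite{ADJ,GromovQ} for arbitrary triangulations of spheres. Both the curvature bound and the distortion bound are used in an essential way.

\section*{Preliminaries}

Complexes are finite and simplicial, and are counted up to isomorphism. Faces are closed. We identify a complex with its underlying space, and write $\sigma(y)$ for the smallest face that contains a point $y$. A pure $d$-complex is a \emph{normal pseudomanifold} if each $(d-1)$-face lies in exactly two facets, and each face of dimension $\le d-2$, including the empty one, has a connected link. Triangulations of closed connected manifolds have this property, and it passes to links. It implies that the facets containing a face $\sigma$ are connected to one another through $(d-1)$-faces containing $\sigma$.

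Let $X$ be a compact $d$-dimensional Alexandrov space of curvature $\ge-1$; see \cite{BGP,AKP}. We write $|xy|$ for the distance, $d_q$ for the distance function from a point or set $q$, and $B(x,r)$ for an open ball. Unit balls used in coverings are closed. A set is \emph{$\e$-separated} if its points are at mutual distances $\ge\e$. Second derivatives are understood as distributions. We use four standard consequences of the Toponogov and Bishop--Gromov theorems.
\begin{compactenum}[(A)]
\item The angle between two shortest paths from a point $y$ is at least the comparison angle. The three angles between three such paths add up to at most $2\pi$. If shortest paths from $y$ to $q$ and to $x$ form the angle $\varphi$, and $0<|yq|\le1$, then
\[ |qx|\le |qy|-|yx|\cos\varphi+4|yx|^2/|qy|. \]
\item Let $0<\lambda\le1$. Move each $q\in B(z,1)$ along a chosen shortest path towards $z$, until its distance from $z$ is $\lambda|zq|$. This \emph{contraction} multiplies distances by at least $\lambda/2$.
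\item For $r\le R$ and $\e\le1$, an $\e r$-separated subset of a ball of radius $r$ has at most $C(d,R)\,\e^{-d}$ points.
\item Along a shortest path that avoids $q$, one has $d_q''\le\coth d_q$.
\end{compactenum}

\smallskip
Let $\Lambda\ge1$. A $1$-Lipschitz curve $\gamma\colon[0,\ell]\to X$ is \emph{$\Lambda$-straight}, of \emph{length} $\ell$, if
\[
|\gamma(s)\gamma(t)|\ge|s-t|/\Lambda
\qquad\text{and}\qquad
(d_q\circ\gamma)''\le\coth(d_q\circ\gamma)+\Lambda
\]
for all $s,t$ and $q$, the second inequality being required where $\gamma\ne q$. Subarcs and reversals of such curves are again $\Lambda$-straight. A closed set is \emph{$\Lambda$-convex} if any two of its points are joined inside it by a $\Lambda$-straight curve. By (D), $X$ itself is $\Lambda$-convex.

A \emph{$\Lambda$-geometric triangulation with curvature $\ge K$}, of dimension $d\ge2$, is an object of one of the following two kinds.
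\begin{compactitem}
\item \emph{Regge.} A normal pseudomanifold glued isometrically from Euclidean, spherical or hyperbolic simplices of one curvature $\kappa\ge K$, with its length metric. The dihedral angles around each $(d-2)$-face add up to at most $2\pi$. Each straight segment in a face is at most $\Lambda$ times as long as the distance between its ends. For $\Lambda=1$, this last condition says that the simplices are convex.
\item \emph{Riemannian.} A smooth triangulation, in the sense of \cite[\S8]{Munkres}, of a closed connected Riemannian manifold with sectional curvature $\ge K$. Any two points of a face are joined in that face by a smooth curve of geodesic curvature $\le\Lambda$, each subarc of which is at most $\Lambda$ times as long as the distance between its ends.
\end{compactitem}

\begin{lemma}\label{lem:basic}
Let $T$ be a $\Lambda$-geometric triangulation of dimension $d$ with curvature $\ge-1$.
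\begin{compactenum}[\rm(a)]
\item $T$ is an Alexandrov space of curvature $\ge-1$, and its faces are $\Lambda$-convex.
\item If $d\ge3$, every vertex link is isomorphic to a $2\Lambda$-geometric Regge triangulation with curvature $\ge1$, and hence with diameter $\le\pi$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) In the Riemannian case this follows from the Toponogov and Hessian comparison theorems. A normal pseudomanifold glued from simplices of curvature $\kappa$, with angle sums $\le2\pi$, has Alexandrov curvature $\ge\kappa$; see \cite[\S2.9]{BGP} and \cite[Ch.~12]{AKP}. A straight segment in the interior of a facet is locally shortest, and every other straight segment in a face is a limit of these. So all of them satisfy the inequality in (D).

(b) In the Regge case the link is glued from spherical simplices, its angle sums are angle sums of $T$, and near the vertex $T$ is a cone over it. Suppose two points of a face of the link have distance $a<\pi$ in that face and $a'\le a$ in the link. The distortion bound for short segments near the vertex gives $\sin(a/2)\le\Lambda\sin(a'/2)$. Hence $a\le\frac\pi2\Lambda a'$.

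In the Riemannian case, the derivative of the triangulation at the vertex is linear on each simplex of the star, and maps the star homeomorphically onto a neighborhood of the origin in the tangent space. So the link is isomorphic to a triangulation of the round sphere by convex simplices.
\end{proof}

\section{Sweeping a triangulation}\label{sec:sweep}

Let $F$ be a continuous real function and $Y$ a subset of its domain. Put $Y_{>t}=Y\cap\{F>t\}$ and $Y_{\ge t}=Y\cap\{F\ge t\}$. Let $y\in Y$ and $t=F(y)$. The \emph{valence} $\nu_Y(y)$ is the least $c\in\{0,1,\dots,\infty\}$ with this property: every neighborhood $W$ of $y$ in $Y$ contains a neighborhood $V$ such that $V_{>t}$ meets at most $c$ components of $W_{>t}$. Thus the local maxima are the points of valence $0$. The points of valence $1$ play the role of regular points.

Let $T$ be a normal $d$-pseudomanifold, $d\ge2$. A \emph{sweep} of $T$ is a continuous function $F\colon T\to\R$ together with a finite set $P\subset T$ such that
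\[
\nu_\sigma(y)=1\qquad\text{for every face $\sigma$ and every } y\in\sigma\setminus P .
\]
Note that $P$ contains all vertices of $T$. The \emph{excess} of the sweep is $\sum_{y\in P}\max\{\nu_T(y)-1,0\}$.

We record $T$ by its \emph{flag graph} $G$. The vertices of $G$ are the ordered facets $(v_0,\dots,v_d)$. For $i<d$, an edge of color $i$ swaps $v_i$ and $v_{i+1}$. An edge of color $d$ replaces $v_d$ by the other vertex that forms a facet with $v_0,\dots,v_{d-1}$. The colored graph $G$ determines $T$. Indeed, the vertices of $T$ are the components of $G$ without color $0$, the facets are the components without color $d$, and incidence is intersection.

For $y\in P$, let $G_y$ be the subgraph induced by the orderings of the facets that contain $y$. Up to isomorphism it depends only on the link of $\sigma(y)$. Let $H$ be the disjoint union of the $G_y$. The natural map $\pi\colon H\to G$ is onto on vertices and edges, because $P$ contains the vertices of $T$.

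An \emph{arc} between $y,e\in P$ is a pair consisting of a vertex of $G_y$ and a vertex of $G_e$ with the same image in $G$. Given a set of arcs, let $\sim$ be the smallest equivalence relation on the vertices of $H$ that contains the arcs and is closed under \emph{folding}: if $v\sim v'$ and both have a neighbor of color $i$, then these neighbors are equivalent. Equivalent vertices have the same image in $G$. We call the set of arcs \emph{complete} if the converse holds too. In that case $G=H/{\sim}$, so $H$ and the arcs determine $T$.

\begin{lemma}\label{lem:fold}
A sweep of finite excess $b$ has a complete set of at most $|P|+b$ arcs.
\end{lemma}

\begin{proof}
For every face $\sigma$ and every $t$, each component of $\sigma_{>t}$ contains a local maximum of $F|_\sigma$, and hence a point of $P$. In particular there are only finitely many components.

Let $y\in P$ and $t=F(y)$. Let $O^y=\{z: y\in\sigma(z)\}$ be the open star of $y$. Choose a neighborhood $V^y\subset O^y$ of $y$ such that $V^y_{>t}$ meets at most $\nu_T(y)$ components of $O^y_{>t}$. In each of these components pick a point $z$. Then pick $e\in P$ in the component of $z$ in $\sigma(z)_{>t}$, and add an arc between $y$ and $e$. This is possible because both points lie in $\sigma(z)$. In total we add at most $|P|+b$ arcs.

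For $y,e\in P$ in a common face, write $y\approx e$ if the copies in $G_y$ and $G_e$ of some ordered facet are equivalent. The orderings of the facets that contain both $y$ and $e$ induce a connected subgraph of $G$. So, by folding, the two copies of \emph{every} such ordered facet are then equivalent. It follows that $\approx$ is an equivalence relation on $P\cap\sigma$, for each face $\sigma$. Completeness means that it has only one class. Consider the statement
\begin{center}
$(*_t)$\quad for each face $\sigma$, any two points of $P$ in one component of $\sigma_{>t}$ are related by $\approx$.
\end{center}
It holds for large $t$, it passes to larger values of $t$, and we need it for $t<\min F$. Suppose it fails for some value, and let $t$ be the infimum of the values for which it holds. Then $(*_t)$ holds, since the components of $\sigma_{>t}$ are path-connected and paths are compact.

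\smallskip
\noindent\emph{Claim. Let $y\in P$ with $F(y)=t$, and let $U$ be a component of some $\sigma_{>t}$ with $y\in\overline U$. Then $y\approx e$ for all $e\in P\cap U$.}

\smallskip
Let $z\in O^y_{>t}$. Choose a face $\tau\ni z$ and a point $e\in P$ in the component of $z$ in $\tau_{>t}$. Call $z$ \emph{good} if $y\approx e$. This does not depend on the choices. Indeed, a point $e_0$ chosen for the face $\sigma(z)$ satisfies $e_0\approx e$ by $(*_t)$, and $y,e,e_0$ all lie in $\tau$. Goodness is also locally constant: if $z'$ is close to $z$, then $z$ and $z'$ lie in one component of $\sigma(z')_{>t}$. Our arcs provide a good point in every component of $O^y_{>t}$ that meets $V^y$. Hence all points of $V^y_{>t}$ are good. Since $U$ contains such a point, the claim follows.

\smallskip
Now fix $\sigma$, and label each $y\in\sigma_{\ge t}$ by a class of $P\cap\sigma$, as follows. Each component of $\sigma_{>t}$ determines a class by $(*_t)$, and its points get that class. If $F(y)=t$ and $y\in P$, then $y$ gets its own class. If $F(y)=t$ and $y\notin P$, then $\nu_\sigma(y)=1$. So $y$ lies in the closure of exactly one component of $\sigma_{>t}$, and it gets the class of that component.

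By the claim, the label is constant on the closure of each component of $\sigma_{>t}$. These finitely many closed sets and the points of $P\cap\sigma_{\ge t}$ cover $\sigma_{\ge t}$. So the label is locally constant, and any two points of $P$ in one component of $\sigma_{\ge t}$ are related. Finally, $P$ is finite and a decreasing intersection of compact connected sets is connected. Therefore $(*_{t'})$ holds for all $t'<t$ close to $t$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:count}
Fix $d\ge2$ and $\mu,A\ge1$. Let $\mathcal L$ be a family of complexes that has at most $A^j$ members with $j$ facets, for every $j$. Consider the normal $d$-pseudomanifolds with $N$ facets such that
\begin{compactenum}[\rm(i)]
\item the link of every nonempty face belongs to $\mathcal L$, and
\item there is a sweep of excess at most $b$, with at most $\mu$ points of $P$ in each facet.
\end{compactenum}
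Their number is at most $C^NN^{Cb}$, where $C=C(d,\mu,A)$.
\end{proposition}

\begin{proof}
Let $w\le\mu N$ be the number of incidences between points of $P$ and facets. Then $|P|\le w$, and $H$ has $h=(d+1)!\,w$ vertices. Number the vertices of each $G_y$ in a way that is fixed for its isomorphism type. Take the arcs of Lemma~\ref{lem:fold}. They form a connected multigraph on $P$, because $H/{\sim}$ is connected. Choose a rooted spanning tree in it, and order the children of each $y$ by the vertices of $G_y$ at which they are attached. For given $w$, the graph $H$ and the arcs are determined by the following data.
\begin{compactitem}
\item The ordered rooted tree: at most $4^w$ choices.
\item The sizes and types of the links: at most $2^wA^w$ choices.
\item For each $y$ other than the root, the vertex of $G_y$ attached to the parent: at most $\prod_y|G_y|\le2^h$ choices in all.
\item For each $y$, the multiset of vertices of $G_y$ attached to its $c_y$ children: at most $\prod_y2^{|G_y|+c_y}\le4^h$ choices in all.
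\item The at most $b+1$ arcs outside the tree: at most $(h^2+1)^{b+1}$ choices.
\end{compactitem}
These data determine $T$. Multiplying, and summing over $w\le\mu N$, we get the bound.
\end{proof}

\section{Triangulated spaces with curvature bounded below}\label{sec:curv}

Our aim is now to find a sweep. Until the end of the proof of Theorem~\ref{thm:function}, $X$ is a compact $d$-dimensional Alexandrov space with curvature $\ge-1$ and diameter $\ge1$. Constants may depend on $d$ and $\Lambda$, but not on $X$. We put
\[
n=2d+1,\qquad r_*=\frac1{100\Lambda}.
\]

We need to measure the dimension that $X$ shows at a given scale. Let $\alpha\ge0$ and $\theta>0$. A ball $B(x,r)$ is \emph{$(\alpha,\theta)$-thick} if the following holds whenever $|xz|+t\le r$, $t>0$ and $0<\xi\le1$: the ball $B(z,t)$ contains a $\xi t$-separated set of at least $\theta\xi^{-\alpha}$ points. Thickness passes to every ball $B(z,t)$ with $|xz|+t\le r$. All balls are $(0,1)$-thick. By (C), no ball is thick with $\alpha>d$.

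One large separated set is enough to make a whole neighborhood thick.

\begin{lemma}\label{lem:spread}
Let $0<\e\le1\le R$ and $R\rho\le1/4$. If $B(w,\rho)$ contains an $\e\rho$-separated set of $M\ge(20/\e)^\alpha$ points, then $B(w,R\rho)$ is $(\alpha,\theta)$-thick with $\theta=(\e/(160R))^\alpha$.
\end{lemma}

\begin{proof}
Let $z\in B(w,\rho)$ and $t\le\rho$. Contracting the given set towards $z$ with ratio $t/(2\rho)$ gives $M$ points in $B(z,t)$ that are $(\e t/4)$-separated.

Put $t_j=(\e/20)^j\rho/2$. Let generation $0$ consist of $w$. To pass from generation $j$ to generation $j+1$, replace each point $z$ by $M$ points of $B(z,t_j)$ that are $5t_{j+1}$-separated. All descendants of a point of generation $j$ lie at distance less than $2t_j$ from it. So generation $j$ lies in $B(w,\rho)$, is $t_j$-separated, and has $M^j\ge(\rho/(2t_j))^\alpha$ points. It follows that for each $\xi\le1$ the ball $B(w,\rho)$ contains a $\xi\rho$-separated set of at least $(\e/(40\xi))^\alpha$ points.

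If $|wz|+t\le R\rho$, contract this set towards $z$ with ratio $t/(2R\rho)$. The image lies in $B(z,t)$ and is $(\xi t/(4R))$-separated. This is the required bound for relative separations up to $1/(4R)$. For larger ones a single point suffices.
\end{proof}

The next lemma says that a curve along which many distance functions are almost constant points in a new direction.

\begin{lemma}\label{lem:gain}
For all $\alpha\ge0$ and $\theta>0$ there are $0<\zeta\le\e\le1/100$ and $\theta'>0$ with the following property. Let $r\le r_*$, and let $Q$ be an $\e r$-separated set of at least $\theta(4\e)^{-\alpha}$ points. Let $\gamma$ be a $\Lambda$-straight curve of length $0<\ell\le\e r$. Suppose that along $\gamma$ each $d_q$, $q\in Q$, takes values in $[r/2,2r]$ and oscillates by at most $\zeta\ell$. Then $B(\gamma(0),20\ell)$ is $(\alpha+\frac12,\theta')$-thick.
\end{lemma}

\begin{proof}
We take $\e\le1/(100\Lambda)$ small, to be fixed at the end. The constants in $O(\cdot)$ are absolute.

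We first pass to an almost minimizing subarc, by coarse differentiation as in \cite{EFW}. Call a subarc with ends $x_0,x_1$ \emph{efficient} if all its points $y$ satisfy $|x_0y|+|yx_1|\le(1+\e^2)|x_0x_1|$. An inefficient arc of length $a$ splits, at a point violating this, into two arcs of length at least $\e^2a/(2\Lambda)$. Suppose that all arcs met in $j$ rounds of splitting are inefficient. Then $\gamma$ has an inscribed polygon of length at least $(1+\e^2)^j\ell/\Lambda$, and this cannot exceed $\ell$. So there is an efficient subarc whose ends satisfy
\[
L:=|x_0x_1|\ge c\,\ell,\qquad\text{where } 0<c=c(\e,\Lambda)\le1 .
\]
Put $\zeta=c\,\e$ and $\rho=\e L$. Then each $d_q$ oscillates by at most $\e L$.

The subarc has length at most $\Lambda L$. Cut it at the first points where $d_{x_0}$ takes the values $L/3+i\rho$, for $0\le i\le1/(3\e)$. One of the pieces between consecutive cuts has length at most $4\Lambda\rho$; let $w$ be a point on it. We obtain an interval $I\subset[L/3,2L/3]$ of length $\rho$, and for each $t\in I$ a point $y_t$ of the subarc, such that $|x_0y_t|=t$ and $|wy_t|\le4\Lambda\rho$.

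Fix $t\in I$ and $q\in Q$, and choose shortest paths from $y=y_t$ to $x_0$, $x_1$ and $q$. Both $|yx_i|$ lie in $[L/3,L]$. By efficiency, the angle between the first two paths is at least $\pi-O(\e)$. Let $\varphi_i$ be the angle between the paths to $x_i$ and to $q$. By (A),
\[
\cos\varphi_i\le\frac{|qy|-|qx_i|}{|yx_i|}+\frac{4|yx_i|}{|qy|}\le 3\e+8\e .
\]
Since the three angles add up to at most $2\pi$, both $\varphi_i$ equal $\pi/2+O(\e)$.

Let $q_t$ be the image of $q$ under the contraction towards $y_t$ with ratio $\rho/(2r)$, so that $|y_tq_t|\le\rho$. By (A) again, $|x_iq_t|\le|x_iy_t|+O(\e\rho)$ for $i=0,1$. On the other hand,
\[
|x_0q_t|+|x_1q_t|\ \ge\ L\ \ge\ |x_0y_t|+|x_1y_t|-\e\rho .
\]
Therefore $|x_0q_t|=t+O(\e\rho)$.

Let $t$ run through an arithmetic progression in $I$ of step $c_0\e\rho$, where $c_0$ is a large absolute constant. Points $q_t$ with different $t$ are then at least $\e\rho$ apart. Points with the same $t$ are $(\e\rho/4)$-separated by (B). So $B(w,6\Lambda\rho)$ contains an $(\e\rho/4)$-separated set of at least $\theta(4\e)^{-\alpha}/(c_0\e)$ points. Fix $\e$ so small that this number exceeds $(480\Lambda/\e)^{\alpha+1/2}$. Now apply Lemma~\ref{lem:spread} to this ball, with $R=21\ell/(6\Lambda\rho)\le4/(c\,\e)$. It shows that $B(w,21\ell)$ is $(\alpha+\frac12,\theta')$-thick, for a $\theta'$ that depends only on $\alpha,\theta,\Lambda$. Since $|w\gamma(0)|\le\ell$, we are done.
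\end{proof}

We can now build a single bump. Derivatives at the start of a curve are one-sided; they exist by property (3).

\begin{lemma}\label{lem:bump}
Let $\alpha,\theta,\theta'$ be as in Lemma~\ref{lem:gain}. There is $c\in(0,1)$ with the following property. If $s\le r_*$ and $B(p,s)$ is $(\alpha,\theta)$-thick, then there are $\rho\in[cs,s/(30\Lambda)]$ and a function $u$ on $B(p,2\Lambda\rho)$ such that:
\begin{compactenum}[\rm(1)]
\item $u>0$ on $B(p,\rho/4)$, and $u<0$ at all points at distance $\rho$ from $p$;
\item $u$ is Lipschitz with constant $s/(30n)$;
\item $u''\le1$ along $\Lambda$-straight curves;
\item if $\gamma$ is a $\Lambda$-straight curve of length $\ell>0$ with both ends in $B(p,\rho)$, then the ball $B(\gamma(0),10\ell)$ is $(\alpha+\frac12,\theta')$-thick, or
\[
(u\circ\gamma)'(0)\ \ge\ \frac{u(\gamma(\ell))-u(\gamma(0))}{\ell}+n\ell .
\]
\end{compactenum}
\end{lemma}

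A curve as in (4) has length less than $2\Lambda\rho$, so it stays in the domain of $u$.

\begin{proof}
Take $\e,\zeta$ from Lemma~\ref{lem:gain}, and put
\[
M=\lceil\theta(4\e)^{-\alpha}\rceil,\qquad \delta=\frac{\zeta^2}{800(n+1)\Lambda M},\qquad r_j=\frac{\delta^js}{30n}.
\]

We first find a scale at which shortest paths from $p$ almost extend. Call $j\ge1$ \emph{bad} if some point $x_j$ with $|px_j|=r_j$ is farther than $r_j/10$ from every shortest path of length $r_{j-1}$ that starts at $p$. Suppose that $1,\dots,J$ are bad, and let $\gamma_j$ be a shortest path from $p$ to $x_j$. For $i<j$ we have $|x_j\,\gamma_i(r_j)|>r_j/10$. By (B), the points $\gamma_1(r_J),\dots,\gamma_J(r_J)$ are $(r_J/20)$-separated. By (C), $J$ is bounded in terms of $d$.

Let $j$ be the first index that is not bad, and put $r=r_{j-1}$ and $\rho=r_j=\delta r$. Then $\rho$ lies in the required range, and $2\Lambda\rho\le\e r\le r/4$. Let $S$ be the set of points at distance $r$ from $p$. It is nonempty, as $X$ has diameter $\ge1$. By the choice of $j$,
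\begin{equation}\label{eq:extend}
d_S(x)\le r-\tfrac45\rho\qquad\text{whenever } |px|=\rho .
\end{equation}

Pick $z\in S$. By thickness, $B(z,r/4)$ contains an $\e r$-separated set $Q$ of $M$ points. On $B(p,2\Lambda\rho)$ we have $r/2\le d_q\le2r$ for all $q\in Q$. On this ball define
\[
u=\frac r5\Bigl(d_S-r+\frac\rho2+\frac1{10M}\sum_{q\in Q}\psi(h_q)\Bigr),
\qquad h_q=d_q-d_q(p),\qquad \psi(h)=h-\frac{h^2}{8\Lambda\rho}.
\]
For $|h|\le2\Lambda\rho$ we have $\frac12\le\psi'(h)\le\frac32$. This gives (2). Together with \eqref{eq:extend} and $d_S\ge r-d_p$, it also gives (1).

Along a $\Lambda$-straight curve in the ball, $d_S$ and all $h_q$ have second derivative at most $\coth(r/2)+\Lambda\le4/r$. By the chain rule,
\[
u''\ \le\ 1-\frac1{200\Lambda M\delta}\sum_{q\in Q}(h_q')^2 .
\]
This proves (3). For $\gamma$ as in (4), integrate against the weight $1-t/\ell$, which is at least $\frac12$ on $[0,\ell/2]$:
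\[
(u\circ\gamma)'(0)-\frac{u(\gamma(\ell))-u(\gamma(0))}{\ell}
\ \ge\ -\frac\ell2+\frac1{400\Lambda M\delta}\sum_{q\in Q}\int_0^{\ell/2}(h_q')^2\,dt .
\]
If some $h_q$ oscillates by more than $\zeta\ell/2$ on the first half of $\gamma$, its integral is at least $\zeta^2\ell/2$ by the Cauchy--Schwarz inequality. The right-hand side is then at least $n\ell$. Otherwise Lemma~\ref{lem:gain} applies to the first half of $\gamma$, and $B(\gamma(0),10\ell)$ is thick.
\end{proof}

Putting the bumps together gives the geometric core of the paper.

\begin{theorem}\label{thm:function}
There are a constant $C=C(d,\Lambda)$ and a continuous function $F\colon X\to\R$ with the following properties. Let $Y\subset X$ be any $\Lambda$-convex set, and suppose that $Y$ is covered by $m$ unit balls.
\begin{compactenum}[\rm(a)]
\item Every point of $Y$ has valence $\nu_Y\le C$.
\item There is a set $\Sing(Y)\subset Y$ of at most $Cm$ points, such that $\nu_{Y'}(y)=1$ for every $y\in Y\setminus\Sing(Y)$ and every $\Lambda$-convex $Y'\supset Y$.
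\end{compactenum}
\end{theorem}

\begin{proof}
We define $F$ in Part (I), study it near one point in Part (II), and count the exceptional points in Part (III).

\smallskip
\noindent\textbf{Part (I).} Put $\theta_0=1$, and let $\theta_{k+1}$ be the constant $\theta'$ that Lemma~\ref{lem:gain} provides for $(k/2,\theta_k)$. Let $s_k(x)$ be the supremum of the $r\le r_*$ such that $B(x,r)$ is $(l/2,\theta_l)$-thick for all $l\le k$, or $0$ if there is no such $r$. The functions $s_k$ are $1$-Lipschitz, and
\[
r_*=s_0\ge s_1\ge\dots\ge s_n=0 .
\]

Fix $k<n$, and let $c$ be the constant of Lemma~\ref{lem:bump} for $(k/2,\theta_k)$. Choose a maximal set of points $p$ with $s_k(p)>0$ for which the balls $B(p,c\,s_k(p)/100)$ are disjoint. For each such $p$, apply Lemma~\ref{lem:bump} with $s=s_k(p)/2$. We call the resulting function $u$ a \emph{bump of level $k$}, and put $B_u=B(p,\rho)$. Since $s_k$ is $1$-Lipschitz, we have:
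\begin{compactitem}
\item By maximality, the balls $B(p,\rho/4)$ cover $\{s_k>0\}$.
\item If $x\in B_u$, then $s_k(x)\ge s_k(p)/2$. So $u$ has Lipschitz constant at most $s_k(x)/(30n)$.
\item If $B_u$ meets $B(x,s_k(x)/2)$, then $|xp|\le s_k(x)$ and $s_k(p)\ge s_k(x)/3$. By (C), this happens for at most $C_1$ bumps of level $k$, where $C_1=C_1(d,\Lambda)$.
\end{compactitem}
Let $\bar u$ equal $\max\{u,0\}$ on $B_u$ and $0$ elsewhere. By property (1), $\bar u$ satisfies the Lipschitz bound of $u$ on all of $X$. Let $F_k$ be the supremum of $0$ and the $\bar u$ over all bumps of level $k$. It is Lipschitz, and it is positive exactly where $s_k>0$. Define
\[
F=F_0+F_1+\dots+F_{n-1}.
\]

We shall use the following form of concavity. Let $g=u_0+\dots+u_k$, where $u_l$ is a bump of level $l$. Let $\gamma$ be a $\Lambda$-straight curve of length $\ell>0$ with both ends in every $B_{u_l}$. Then
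\begin{equation}\label{eq:key}
s_{k+1}(\gamma(0))<10\ell\quad\Longrightarrow\quad
(g\circ\gamma)'(0)\ \ge\ \frac{g(\gamma(\ell))-g(\gamma(0))}{\ell}+\ell .
\end{equation}
Indeed, let $p,s,\rho$ be the data of $u_k$. We have $|p\gamma(0)|+10\ell\le21\Lambda\rho\le s$, so $B(\gamma(0),10\ell)$ is thick at all levels up to $k$. If $s_{k+1}(\gamma(0))<10\ell$, it is therefore not thick at level $k+1$. Then $u_k$ gains $n\ell$ by (4), while each of the other $k$ terms loses at most $\ell/2$ by (3).

\smallskip
\noindent\textbf{Part (II).} Fix $x\in Y$, and let $k$ be the largest index with $s_k(x)>0$. An \emph{address} of $x$ is a sequence $a=(u_0,\dots,u_k)$ of bumps of levels $0,\dots,k$ with $x\in B_{u_l}$ and $u_l(x)=F_l(x)$ for all $l$. There is at least one address, and there are at most $C_1^n$. Put $g_a=u_0+\dots+u_k$. Near $x$,
\[
F=\max_a g_a+E,\qquad\text{where } E=\sum_{l>k}F_l\ge0\ \text{ and }\ E(x)=0 .
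\]
A $\Lambda$-straight curve $\gamma$ starting at $x$ \emph{rises for $a$} if $(g_a\circ\gamma)'(0)>0$. In this part we subtract the constant $F(x)$ from $F$ and from all $g_a$. Let $W$ be a neighborhood of $x$ in $Y$.

First, all curves in $Y$ that rise for $a$ begin in one component $W_a$ of $W_{>0}$. To see this, let $\gamma,\gamma'$ be two of them. There is $\lambda>0$ such that $g_a\ge\lambda t$ at $\gamma(t)$ and at $\gamma'(t)$, for all small $t$. Join these two points in $Y$ by a $\Lambda$-straight curve. Its length is at most $2\Lambda t$, and $g_a''\le n$ on it. So on this curve $F\ge g_a\ge\lambda t-n\Lambda^2t^2$, which is positive for small $t$.

Second, every $y\in Y$ close enough to $x$ with $F(y)>0$ lies in some $W_a$. Choose $a$ with $F(y)=g_a(y)+E(y)$. Let $\gamma\colon[0,\ell]\to Y$ be a $\Lambda$-straight curve from $x$ to $y$. Since $\ell\le\Lambda|xy|$, it stays close to $x$. Write $g(t)$ and $E(t)$ for the values of $g_a$ and $E$ at $\gamma(t)$. For $l>k$ we have $s_l(\gamma(t))\le t$, and this has two consequences.
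\begin{compactitem}
\item We may apply \eqref{eq:key} to the reversal of $\gamma|_{[0,t]}$. It gives $(g(t)/t)'\le-1$ almost everywhere.
\item The function $E$ is $(t/30)$-Lipschitz on $[0,t]$. As $E\ge0$, we get $(E(t)/t)'\le1/30$ almost everywhere. Also $E(t)/t\to0$ as $t\to0$.
\end{compactitem}
Hence $(g(t)+E(t))/t$ is decreasing, and it is positive at $t=\ell$. Thus $F>0$ on $\gamma((0,\ell])$, and $g'(0)>0$. So $\gamma$ rises for $a$, and $y\in W_a$.

It follows that $\nu_Y(x)\le C_1^n$, which is (a). Call $x$ \emph{regular in $Y$} if for any two addresses of $x$, equal or not, some curve in $Y$ rises for both. In this case all $W_a$ exist and coincide, and $x$ is not a local maximum. So $\nu_Y(x)=1$. A point that is regular in $Y$ is regular in every $\Lambda$-convex $Y'\supset Y$. Let $\Sing(Y)$ be the set of points of $Y$ that are not regular in $Y$.

\smallskip
\noindent\textbf{Part (III).} For each $x\in\Sing(Y)$, fix a \emph{witness}: a pair of addresses of $x$ such that no curve in $Y$ rises for both. Given sequences of bumps $(u_0,\dots,u_k)$ and $(u'_0,\dots,u'_k)$, let $Z$ be the set of points of $\Sing(Y)$ whose witness begins with these two sequences. We claim that
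\begin{equation}\label{eq:close}
|xy|\le s_{k+1}(x)/9\qquad\text{for all } x,y\in Z .
\end{equation}

Let $x\ne y$. The sums $g=\sum u_l$ and $\tilde g=\sum u'_l$ both agree with $F_0+\dots+F_k$ at $x$ and at $y$. Name the two points so that $g(y)\ge g(x)$. Let $\gamma$ be a $\Lambda$-straight curve in $Y$ from $x$ to $y$, of length $\ell$. Suppose that $s_{k+1}(x)<10\ell$. By \eqref{eq:key}, both $g$ and $\tilde g$ have initial slope at least $\ell$ along $\gamma$. In either address of the witness of $x$, the bumps of level $>k$ have total Lipschitz constant at most $s_{k+1}(x)/30<\ell/3$. So $\gamma$ rises for both addresses, a contradiction. Hence $s_{k+1}(x)\ge10|xy|$, and then $s_{k+1}(y)\ge9|xy|$. This proves \eqref{eq:close}.

Suppose that $Z$ has more than one point, and fix $x\in Z$. By \eqref{eq:close}, $s_{k+1}>0$ on $Z$. So $k+1<n$, and the witness of each point of $Z$ continues to level $k+1$. Moreover $Z\subset B(x,s_{k+1}(x)/2)$, so there are at most $C_1^2$ possible continuations. By downward induction on $k$, we get $|Z|\le C_1^{2(n-1-k)}$.

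It remains to count the pairs $(u_0,u'_0)$. Since $s_0\equiv r_*$, (C) shows that a unit ball meets $B_u$ for only boundedly many bumps $u$ of level $0$. Each such $B_u$ meets at most $C_1$ others. So there are at most a constant times $m$ pairs, and $|\Sing(Y)|\le Cm$.
\end{proof}

The counting theorem now follows by induction on the dimension.

\begin{theorem}\label{thm:general}
Fix $d\ge2$ and $\Lambda,D\ge1$. Consider the $d$-dimensional $\Lambda$-geometric triangulations with curvature $\ge-1$ that have $N$ facets, all of diameter $\le D$, and can be covered by $m$ unit balls. They fall into at most $C^NN^{Cm}$ combinatorial types, where $C=C(d,\Lambda,D)$.
\end{theorem}

\begin{proof}
Let $T$ be such a triangulation. If its diameter is less than $1$, rescale it to diameter $1$; the hypotheses are preserved. We check the two conditions of Proposition~\ref{prop:count}.

For (i), a link of dimension at most $1$ is empty, a pair of points, or a cycle. Every other link of a nonempty face is an iterated vertex link, of dimension between $2$ and $d-1$. By Lemma~\ref{lem:basic}(b), it is isomorphic to a $2^d\Lambda$-geometric triangulation with curvature $\ge1$ and diameter $\le\pi$. By (C), such a space is covered by boundedly many unit balls. By induction on $d$, all these links belong to a family with at most $A^j$ members with $j$ facets, where $A=A(d,\Lambda)$.

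For (ii), take the function $F$ of Theorem~\ref{thm:function} on $X=T$. The faces are $\Lambda$-convex by Lemma~\ref{lem:basic}(a). Put
\[
P=\{y\in T: y\in\Sing(\sigma(y))\}.
\]
Each face is covered by boundedly many unit balls. So each facet contains at most $\mu=\mu(d,\Lambda,D)$ points of $P$. If $y\notin P$, then $\nu_\sigma(y)=1$ for every face $\sigma$ containing $y$, by Theorem~\ref{thm:function}(b). Thus $(F,P)$ is a sweep. Finally, Theorem~\ref{thm:function} applied to $Y=T$ shows that at most $Cm$ points have $\nu_T\ne1$, and that $\nu_T\le C$ everywhere. So the excess is at most $C^2m$.
\end{proof}

\begin{cor}\label{cor:main}
For fixed $d,K,D,\Lambda$, there are only exponentially many combinatorial types of $d$-dimensional $\Lambda$-geometric triangulations with curvature $\ge K$ and diameter $\le D$. For Regge triangulations with curvature $\ge0$, no diameter bound is needed.
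\end{cor}

\begin{proof}
If $K<-1$, multiply the metric by $\sqrt{-K}$. This makes the curvature $\ge-1$ and does not increase $\Lambda$. By (C), the number $m$ in Theorem~\ref{thm:general} is then bounded, so $N^{Cm}$ is a polynomial in $N$. A Regge triangulation with curvature $\ge0$ can be rescaled to diameter $1$ without changing $\Lambda$ or the sign of the curvature.
\end{proof}

For the matching lower bound we count finite covers, as in \cite{BGLM}.

\begin{cor}\label{cor:sharp}
For $N$ large and $1\le m\le N$, the number $t(N,m)$ of Theorem~\ref{main2} satisfies $\log t(N,m)=\Theta(N+m\log m)$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:general}, because $m\log N\le m\log m+N$.

The boundaries of stacked $(d+1)$-polytopes give exponentially many combinatorial types with at most $N$ facets. Projected radially to a round sphere of diameter $1$, they become $1$-geometric. Hence $\log t(N,m)\ge cN$ for large $N$. It remains to show that $\log t(N,m)\ge c\,m\log m$ for large $m$.

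By \cite{Lubotzky}, there is a closed hyperbolic $d$-manifold whose fundamental group maps onto the free group of rank $2$. Fix a triangulation $T_0$ of it by $N_0$ convex simplices of diameter $\le1$, and let $j=\lfloor m/N_0\rfloor$. Sending one free generator to a fixed $j$-cycle and the other to an arbitrary permutation, we get $j!$ distinct subgroups of index $j$. The corresponding covers of $T_0$ are $1$-geometric and have $jN_0\le m\le N$ facets. In particular they are covered by $m$ unit balls.

A covering map from a given complex to $T_0$ is determined by the image of one ordered facet, and there are $j$ choices of a base point above that of $T_0$. So each combinatorial type arises from at most $(d+1)!\,N_0\,j$ of the subgroups. Therefore
\[
t(N,m)\ \ge\ \frac{j!}{(d+1)!\,N_0\,j},
\]
which gives the claim.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AB} K.~Adiprasito and B.~Benedetti, \emph{A Cheeger-type exponential bound for the number of triangulated manifolds}, arXiv:1710.00130.
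\bibitem{AKP} S.~Alexander, V.~Kapovitch and A.~Petrunin, \emph{Alexandrov geometry: foundations}, Amer. Math. Soc., 2024; arXiv:1903.08539.
\bibitem{ADJ} J.~Ambj{\o}rn, B.~Durhuus and T.~Jonsson, \emph{Three-dimensional simplicial quantum gravity and generalized matrix models}, Modern Phys. Lett. A 6 (1991), 1133--1146.
\bibitem{BP} B.~Benedetti and M.~Pavelka, \emph{2-LC triangulated manifolds are exponentially many}, arXiv:2106.12136.
\bibitem{BZ} B.~Benedetti and G.~M.~Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. 206 (2011), 205--243.
\bibitem{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992), no.~2, 1--58.
\bibitem{BGLM} M.~Burger, T.~Gelander, A.~Lubotzky and S.~Mozes, \emph{Counting hyperbolic manifolds}, Geom. Funct. Anal. 12 (2002), 1161--1173.
\bibitem{CP} G.~Chapuy and G.~Perarnau, \emph{On the number of coloured triangulations of $d$-manifolds}, arXiv:1807.01022.
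\bibitem{DJ} B.~Durhuus and T.~Jonsson, \emph{Remarks on the entropy of 3-manifolds}, Nuclear Phys. B 445 (1995), 182--192.
\bibitem{DP} B.~Durhuus and M.~Pavelka, \emph{Counting triangulated 3-spheres, nuclei, and polyhedra}, arXiv:2611.16518.
\bibitem{EFW} A.~Eskin, D.~Fisher and K.~Whyte, \emph{Coarse differentiation of quasi-isometries I}, Ann. of Math. 176 (2012), 221--260.
\bibitem{GromovB} M.~Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. 56 (1981), 179--195.
\bibitem{GromovQ} M.~Gromov, \emph{Spaces and questions}, Geom. Funct. Anal., Special Volume, Part I (2000), 118--161.
\bibitem{Kapovitch} V.~Kapovitch, \emph{Regularity of limits of noncollapsing sequences of manifolds}, Geom. Funct. Anal. 12 (2002), 121--137.
\bibitem{Lubotzky} A.~Lubotzky, \emph{Free quotients and the first Betti number of some hyperbolic manifolds}, Transform. Groups 1 (1996), 71--82.
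\bibitem{Munkres} J.~R.~Munkres, \emph{Elementary differential topology}, Princeton Univ. Press, 1966.
\bibitem{Perelman} G.~Perelman, \emph{Elements of Morse theory on Aleksandrov spaces}, St.~Petersburg Math. J. 5 (1994), 205--213.
\bibitem{Regge} T.~Regge, \emph{General relativity without coordinates}, Nuovo Cimento 19 (1961), 558--571.
\bibitem{Riv} V.~Rivasseau, \emph{Spheres are rare}, arXiv:1303.7371.
\bibitem{Stallings} J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.
\bibitem{Yamaguchi} T.~Yamaguchi, \emph{Collapsing and essential coverings}, arXiv:1205.0441.
\end{thebibliography}
}

\end{document}
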